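\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\dbarb}{\overline{\partial}_b}
\newcommand{\boxb}{\square_b}
\newcommand{\Zbar}{\overline{Z}}
\newcommand{\Lbar}{\overline{L}}
\newcommand{\ombar}{\overline{\omega}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Sharp $L^1$ Sobolev inequalities on CR manifolds]{Sharp $L^1$ Sobolev inequalities in all degrees\\ on CR manifolds of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M^{2n+1}$, $n\ge1$, be a compact pseudoconvex CR manifold of finite commutator type, with closed range and comparable Levi eigenvalues. We prove the $L^1$ Gagliardo--Nirenberg inequality for $\dbarb$ on $(0,q)$ forms for every $q$. This includes dimension three and the degrees $q=1,n-1$, which were excluded in Yung's theorem and in which the Riemannian analogue is false. We obtain the optimal Lorentz target, the sharp trace inequalities with exponent greater than one, and the strong form of Bourgain and Brezis. We also treat conditions $D(q)$ and $Y(q)$, and show that $D(q)$ is necessary for the scale invariant inequality.
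\end{abstract}

\maketitle

\section{Introduction}

Bourgain and Brezis \cite{BB} and Lanzani and Stein \cite{LS} proved that a compactly supported $q$ form on $\R^N$ satisfies
$$
\|u\|_{L^{N/(N-1)}}\lesssim\|du\|_{L^1}+\|d^*u\|_{L^1}
$$
unless $q=1$ or $N-1$. In those two degrees $d^*u$ or $du$ can approximate a point mass, and the inequality fails. Two refinements are known. First, $L^1$ may be enlarged to $L^1+\dot W^{-1,N/(N-1)}$; see \cite{BB}, and \cite{Ar,Dai} for recent work on other critical spaces. Second, the target may be reduced to the Lorentz space $L^{N/(N-1),1}$. This is due to Hernandez and Spector \cite{HS} and to Stolyarov \cite{St1}, and it has now been extended to anisotropic dilations of $\R^N$ \cite{St2} and to compact Riemannian manifolds \cite{GHS}.

The subelliptic theory began with the duality inequality of Chanillo and Van Schaftingen \cite{CvS} on stratified groups, modelled on \cite{VS}. Yung \cite{Y} extended it to H\"ormander vector fields, and deduced that
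\begin{equation}\label{eq:yung}
\|u\|_{L^{Q/(Q-1)}}\lesssim\|\dbarb u\|_{L^1}+\|\dbarb^*u\|_{L^1}
\end{equation}
for $(0,q)$ forms with $q\ne1,n-1$ on two classes of CR manifolds of dimension $2n+1\ge5$. Wang and Yung \cite{WY} obtained the first refinement on the Heisenberg group, again outside these two degrees. Van Schaftingen and Yung \cite{VSY} treated operators on stratified groups that admit a suitable differential compatibility condition. No such condition is available for the function $\dbarb^*u$ when $q=1$.

We show that on pseudoconvex manifolds there are in fact no exceptional degrees, and that both refinements hold. We begin with the duality inequality. Write $\nabla_b\Phi=(X_1\Phi,\dots,X_n\Phi)$ and $\|\Phi\|_{NL_1^{s}}=\|\Phi\|_{L^s}+\|\nabla_b\Phi\|_{L^s}$, and define $NL_1^{s,\infty}$ in the same way from weak $L^s$. The following is \cite[Theorem 1]{Y} with $L^Q$ replaced by $L^{Q,\infty}$.

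\begin{thm}\label{thm:A}
Let $X_1,\dots,X_n$ be smooth real vector fields near $0\in\R^N$, $N\ge2$, which are linearly independent and satisfy H\"ormander's condition at $0$. Let $V_j$ be the span at $0$ of their commutators of length at most $j$, and let $Q=\sum_j j(\dim V_j-\dim V_{j-1})$. There is a neighborhood $U$ of $0$ such that, if $f_1,\dots,f_n,\Phi\in C_c^\infty(U)$ and $g=\sum X_jf_j$, then
$$
\Big|\int f_1\Phi\,dx\Big|\lesssim\|f\|_{L^1}\|\Phi\|_{NL_1^{Q,\infty}}+\|g\|_{L^1}\|\Phi\|_{L^{Q,\infty}}.
$$
\end{thm}

Now let $M^{2n+1}$ be a compact connected orientable CR manifold with a Hermitian metric. Let $\nabla_b$ be formed from finitely many real vector fields spanning the complex tangent bundle. We say that $M$ has commutator type $m$ if their brackets of length at most $m$ span $TM$ everywhere. A pseudoconvex $M$ satisfies $D(q_0)$ if every sum of $q_0$ eigenvalues of the Levi form is at least a fixed positive multiple of its trace. This is automatic when $n=1$. Let $B(x,r)$ be the control balls of $\nabla_b$, and $V(x,r)$ their volumes. For a Borel measure $\nu\ge0$ put
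$$
[\nu]_p=\sup_{x\in M,\ 0<r\le1}\frac{r\,\nu(B(x,r))^{1/p}}{V(x,r)},\qquad
\|u\|_{L^{p,1}(\nu)}=\int_0^\infty\nu\{|u|>t\}^{1/p}\,dt .
$$
Our main result is the following.

\begin{thm}\label{thm:B}
Let $M^{2n+1}$, $n\ge1$, be pseudoconvex and of commutator type $m$, and let $\dbarb$ have closed range in $L^2$ in every degree. Assume $D(q_0)$, where $1\le q_0\le\max(1,n/2)$, and put $Q=2n+m$. Let $u$ be a smooth $(0,q)$ form in one of the following classes:
\begin{enumerate}[(a)]
\item $q_0\le q\le n-q_0$ and $u\perp\ker\boxb$;
\item $q=q_0-1$ and $u\perp\ker\dbarb$;
\item $q=n-q_0+1$ and $u\perp\ker\dbarb^*$.
\end{enumerate}
Then
\begin{align}
\|u\|_{L^{Q/(Q-1),1}}&\lesssim\|\dbarb u\|_{L^1}+\|\dbarb^*u\|_{L^1},\label{eq:lorentz}\\
\|u\|_{L^{Q/(Q-1)}}&\lesssim\|\dbarb u\|_{L^1+(NL_1^Q)^*}+\|\dbarb^*u\|_{L^1+(NL_1^Q)^*}.\label{eq:strong}
\end{align}
Moreover, for $1<p<\infty$ and every $\nu$,
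\begin{equation}\label{eq:trace}
\|u\|_{L^{p,1}(\nu)}\le C_p[\nu]_p\big(\|\dbarb u\|_{L^1}+\|\dbarb^*u\|_{L^1}\big).
\end{equation}
\end{thm}

Note that $\dbarb^*u=0$ in (b) and $\dbarb u=0$ in (c). When $q_0=1$, the theorem covers all smooth forms orthogonal to $\ker\boxb$, in every degree $0\le q\le n$.

Recall that $Y(q)$ holds if at each point the Levi form has at least $\max(q+1,n-q+1)$ eigenvalues of one sign, or at least $\min(q+1,n-q+1)$ pairs of eigenvalues of opposite signs. Under this condition the degrees $1$ and $n-1$ detect pseudoconvexity.

\begin{thm}\label{thm:C}
Let $M^{2n+1}$ satisfy $Y(q)$ and put $Q=2n+2$. Then \eqref{eq:lorentz}--\eqref{eq:trace} hold for smooth $(0,q)$ forms orthogonal to $\ker\boxb$ if $q\ne1,n-1$. If $q=1$ or $n-1$, they hold for these forms when $M$ is strongly pseudoconvex, and otherwise even \eqref{eq:yung} fails. If $0<q<n$, they also hold for smooth $(0,q-1)$ forms orthogonal to $\ker\dbarb$ and smooth $(0,q+1)$ forms orthogonal to $\ker\dbarb^*$.
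\end{thm}

One may ask whether $D(q_0)$ can be dropped from Theorem~\ref{thm:B}. It cannot. Let $\lambda\ge0$ be the trace of the Levi form and let $p_0=(2n+2)/(2n+1)$.

\begin{thm}\label{thm:D}
Let $M^{2n+1}$ be pseudoconvex and of finite commutator type, with closed range, and let $1\le q_0\le n/2$. Fix one of the following classes from Theorem~\ref{thm:B}: \textup{(a)} with $q=q_0$, \textup{(a)} with $q=n-q_0$, \textup{(b)}, or \textup{(c)}. Then
\begin{equation}\label{eq:weighted}
\Big(\int_M|u|^{p_0}\lambda^{p_0-1}\Big)^{1/p_0}\lesssim\|\dbarb u\|_{L^1}+\|\dbarb^*u\|_{L^1}
\end{equation}
holds on that class if and only if $M$ satisfies $D(q_0)$.
\end{thm}

By duality, Theorem~\ref{thm:B} yields bounded solutions for critical data.

\begin{cor}\label{cor:bounded}
Under the hypotheses of Theorem~\ref{thm:B}, let $q_0\le q\le n-q_0+1$, and let $\phi$ be a $(0,q)$ form in the $L^2$ range of $\dbarb$. If $\phi\in L^{Q,\infty}$, then $\phi=\dbarb Y$ with $\|Y\|_{L^\infty}\lesssim\|\phi\|_{L^{Q,\infty}}$. If $\phi\in L^Q$, one can achieve $\|Y\|_{L^\infty}+\|Y\|_{NL_1^Q}\lesssim\|\phi\|_{L^Q}$.
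\end{cor}

We add some remarks on sharpness. The condition $[\nu]_p<\infty$ is necessary for a trace inequality (see \cite{GRV} for the Euclidean problem). If the type $m$ is attained, the target in \eqref{eq:lorentz} is the smallest possible rearrangement invariant space. Both facts are proved in Section~\ref{sect:sharp}. When $m=2$ we have $\lambda>0$, so \eqref{eq:weighted} is the same as \eqref{eq:yung}. Thus \eqref{eq:yung} with $Q=6$ fails in every degree on the boundary of $\{|z_1|^2+|z_2|^2+|z_3|^4<1\}$. Theorem~\ref{thm:D} is an $L^1$ counterpart of the link between comparable eigenvalues and maximal $L^2$ estimates, which goes back to Derridj \cite{D}.

The proofs rest on one principle: the endpoint estimates hold for any $f$ that annihilates a peak function at every point and scale. For closed forms below the top degree, such functions are easy to write down. For $f=\dbarb^*u$ with $q=1$, we use the orthogonality of $f$ to CR functions, which is the obstruction behind Lewy's example \cite{L}. The ideas that point masses are the only obstruction, and that increments of an $L^1$ norm should be telescoped over scales, come from \cite{ASW,St1}. We replace the heat flow used in \cite{St1} by extremal H\"older test functions, modified locally in the spirit of \cite{BB}. This requires no group structure. For \eqref{eq:strong} we also adapt Wolff's inequality \cite{HW}.

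We do not determine the best exponent when $D(q_0)$ fails, and we do not treat $p=1$ in \eqref{eq:trace}.

\section{$L^1$ estimates for H\"ormander's vector fields}\label{sect:hormander}

In this section $M$ is any compact connected manifold with a smooth positive measure, and $\nabla_b$ is formed from vector fields satisfying H\"ormander's condition. Normalize the control distance $d$ so that $M$ has diameter less than $1$. By \cite{NSW} there is $Q_*\ge2$ such that
\begin{equation}\label{eq:vol}
c\,tV(x,r)\le V(x,tr)\le Ct^{Q_*}V(x,r),\qquad 1\le t\le1/r.
\end{equation}
Jerison's Poincar\'e inequality \cite{J}, summed over shrinking balls, gives
\begin{equation}\label{eq:morrey}
|\phi(y)-\phi(y')|\le C\,d(y,y')\,V(y,d(y,y'))^{-1/(2Q_*)}\|\nabla_b\phi\|_{L^{2Q_*}}.
\end{equation}
By \cite{NS} every ball has a \emph{bump function} $\eta\in C_c^\infty(B(x,r))$, with $0\le\eta\le1$, $\eta=1$ near $x$, and $|\nabla_b^j\eta|\le C_jr^{-j}$.

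An integral operator $G$ has a \emph{kernel of order one} if, for $a,b\in\{0,1\}$ and $x\neq y$,
\begin{equation}\label{eq:kernel}
|\nabla_{b,x}^a\nabla_{b,y}^bG(x,y)|\le C\,\frac{d(x,y)^{1-a-b}}{V(x,d(x,y))}.
\end{equation}

Functions take values in a fixed finite dimensional Hermitian space $W$, and $\langle\cdot,\cdot\rangle$ is the $L^2$ pairing. For $k\ge0$ put $r_k=8^{-k}$, $v_k(x)=V(x,r_k)/r_k$, and
$$
\|\phi\|_k=\max\Big\{\sup|\phi|,\ r_k^{1/2}\sup_{y\ne y'}\frac{|\phi(y)-\phi(y')|}{d(y,y')^{1/2}}\Big\}.
$$
These norms decrease with $k$. The cutoff $\chi_{x,r}=\min\{1,(2-d(x,\cdot)/r)_+\}$ equals $1$ on $B(x,r)$, vanishes off $B(x,2r)$, and satisfies $\|\chi_{x,r}\|_k\le1$ for $r\ge r_k$.

A smooth $H$ is a \emph{peak function at $(x,k)$} with constant $A$ if
\begin{gather}
\sup|H|\le A,\qquad\|\nabla_bH\|_{L^{2Q_*}}\le A\,r_k^{-1}V(x,r_k)^{1/(2Q_*)},\label{eq:P1}\\
|H(y)|+d(x,y)|\nabla_bH(y)|\le A\frac{V(x,r_k)}{V(x,d(x,y))}\quad\text{for }d(x,y)\ge r_k.\label{eq:P2}
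\end{gather}
From \eqref{eq:vol}, \eqref{eq:morrey} and \eqref{eq:P2} we get
\begin{equation}\label{eq:pieces}
\|\chi_{x,r_k}H\|_k\le CA,\qquad\|(\chi_{x,r_j}-\chi_{x,r_{j+1}})H\|_j\le CA\frac{V(x,r_k)}{V(x,r_j)}\quad(j<k).
\end{equation}
Fix $A$; constants below may depend on it. We say that $f\in L^1$ \emph{cancels with error $\eps_k(x)$} if, for all $x$, $k$ and $e\in W$ with $|e|\le1$, there is a peak function $H$ at $(x,k)$ with constant $A$ such that
$$
H(x)=e,\qquad|\langle f,H\rangle|\le\eps_k(x).
$$

Let $\Net_k$ be a maximal $r_k$-separated set. Let $\xi_k(x)$ be a point of $\Net_k$ nearest to $x$, with ties broken by a fixed order. The cells $\Omega_k(\xi)=\{x:\xi_k(x)=\xi\}$ satisfy $B(\xi,r_k/2)\subset\Omega_k(\xi)\subset B(\xi,r_k)$. For $\xi\in\Net_k$ define
\begin{gather*}
\mu_k(\xi)=\sup\{|\langle f,\phi\rangle|:\|\phi\|_k\le1,\ \phi=0\text{ off }B(\xi,8r_k)\},\\
I_k=\mu_k(\xi)/v_k(\xi)\quad\text{on }\Omega_k(\xi).
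\end{gather*}
By bounded overlap, $\sum_\xi\mu_k(\xi)\le C\|f\|_{L^1}$. If $G$ satisfies \eqref{eq:kernel}, then $(\chi_{x,r_k}-\chi_{x,r_{k+1}})G(x,\cdot)$ has $\|\cdot\|_k$ norm at most $C/v_k(x)$. Hence
\begin{equation}\label{eq:pointwise}
\Big|\int G(x,y)\chi_{x,r_{k_0}}(y)f(y)\,dy\Big|\le C\sum_{k\ge k_0}I_k(x)
\end{equation}
wherever the integral converges absolutely. For $k_0=0$ the left side is $|Gf(x)|$.

\begin{prop}\label{prop:main}
Let $f\in L^1$.
\begin{enumerate}[(a)]
\item If $f$ cancels with error $r_k\int_{B(x,r_k)}|g|$, then for $1<p<\infty$ and $k_0\ge0$,
$$
\Big\|\sum_{k\ge k_0}I_k\Big\|_{L^{p,1}(\nu)}\le C_p[\nu]_p\big(\|f\|_{L^1}+r_{k_0}\|g\|_{L^1}\big).
$$
\item Let $p=Q_*/(Q_*-1)$ and $0\le F\in L^p$. Suppose that $f$ cancels with error $\sup_H\int F(|H|+|\nabla_bH|)$, where $H$ ranges over the peak functions at $(x,k)$ with constant $A$. Then
$$
\Big\|\sum_{k\ge0}I_k\Big\|_{L^p}\le C\big(\|f\|_{L^1}+\|F\|_{L^p}\big).
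$$
\end{enumerate}
\end{prop}

We first deduce the duality inequality.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Place a neighborhood of $0$ in a torus $M$. Cut off the $X_j$, and add vector fields vanishing near $0$ so that H\"ormander's condition holds on $M$. Choose $U$ so that, near $\overline U$, the added fields vanish, $X_1,\dots,X_n$ are independent, and $V(x,r)\ge cr^Q$. The last property follows from \cite{NSW}. Then $[1_U\,dx]_p<\infty$ for $p=Q/(Q-1)$.

Let $x$ be near $U$, $k$ large, and $e\in\C^n$ with $|e|\le1$. Take an affine function $\ell$ with bounded gradient such that $\ell(x)=0$ and $X_j\ell(x)=e_j$. Let $\eta$ be a bump function of $B(x,r_k)$. Then $H=(X_j(\eta\ell))_{j\le n}$ is a peak function with $H(x)=e$. Since $|\eta\ell|\le Cr_k$, integration by parts gives
$$
|\langle f,H\rangle|\le Cr_k\int_{B(x,r_k)}(|f|+|g|).
$$
For the other $x$ and $k$, the choice $H=\eta e$ gives the same bound. So Proposition~\ref{prop:main}(a) applies.

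Let $K$ be the Green operator of $\sum X_j^*X_j$ on $M$. The operators $G_j=X_jK$ have kernels of order one \cite{SC,NSW}. Writing $\Phi_M$ for the mean of $\Phi$, we have
$$
\langle f_1,\Phi\rangle=\langle f_1,\Phi_M\rangle+\sum_{j\le n}\langle G_jf_1,X_j\Phi\rangle.
$$
Split the kernel of $G_j$ by the cutoff $\chi_{x,r}(y)$, with $r=r_{k_0}$. By \eqref{eq:pointwise} and the proposition, the near part contributes at most $C(\|f\|_{L^1}+r\|g\|_{L^1})\|\nabla_b\Phi\|_{L^{Q,\infty}}$. In the far part we move $X_j$ onto the kernel, which is then bounded by $C/V(y,r+d(x,y))$. For $y\in U$,
$$
\int\frac{|\Phi(x)|\,dx}{V(y,r+d(x,y))}\le C\|\Phi\|_{L^{Q,\infty}}\sum_{k\le k_0}V(y,r_k)^{-1/Q}\le Cr^{-1}\|\Phi\|_{L^{Q,\infty}}.
$$
So the far part and the mean contribute at most $Cr^{-1}\|f\|_{L^1}\|\Phi\|_{L^{Q,\infty}}$. Now take $r$ comparable to $\|\Phi\|_{L^{Q,\infty}}/\|\Phi\|_{NL_1^{Q,\infty}}$.
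\end{proof}

The proposition follows from a comparison of the scales $r_k$ and $r_{k+L}$. For $\xi\in\Net_k$ and $L\ge1$ put $\mathcal C_k^L(\xi)=\Net_{k+L}\cap B(\xi,2r_k)$, and
\begin{gather*}
R_k(\xi)=\sum_{j\le k}\frac{V(\xi,r_k)}{V(\xi,r_j)}\mu_j(\xi_j(\xi)),\\
\eps_k^L(\xi)=\sup\{\eps_i(x):k\le i<k+L,\ x\in B(\xi,2r_k)\}.
\end{gather*}
Note that $\mu_k\le R_k$. From now on, constants written $C$ do not depend on $L$.

\begin{lemma}\label{lem:key}
Let $f$ cancel with error $\eps_k(x)$. For each $L\ge1$ there are numbers $\delta_k^L(\xi)\ge0$ such that
\begin{gather}
\sum_{k\ge0}\sum_{\xi\in\Net_k}\delta_k^L(\xi)\le CL\|f\|_{L^1},\label{eq:defect}\\
\sum_{\xi'\in\mathcal C_k^L(\xi)}\mu_{k+L}(\xi')\le C\big(\mu_k(\xi)+\delta_k^L(\xi)\big),\label{eq:sum}\\
\max_{\xi'\in\mathcal C_k^L(\xi)}\mu_{k+L}(\xi')\le\frac CLR_k(\xi)+C\delta_k^L(\xi)+\eps_k^L(\xi).\label{eq:max}
\end{gather}
\end{lemma}

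\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $1<s<\infty$ and $s'=s/(s-1)$. By \eqref{eq:sum} and \eqref{eq:max},
\begin{equation}\label{eq:step}
\sum_{\xi'\in\mathcal C_k^L(\xi)}\mu_{k+L}(\xi')^s\le C(\mu_k+\delta_k^L)\big(L^{-1}R_k+\delta_k^L+\eps_k^L\big)^{s-1},
\end{equation}
with the right side evaluated at $\xi$. For $j\le k$ and $\zeta\in\Net_j$, \eqref{eq:vol} and the disjointness of the cells give
$$
\sum_{\xi\in\Net_k\cap\Omega_j(\zeta)}\Big(\frac{V(\xi,r_k)}{V(\xi,r_j)}\Big)^s\le C\,8^{-(k-j)(s-1)}.
$$
So if positive weights satisfy $w_k(\xi)\le C\,8^{(k-j)/(2s')}w_j(\xi_j(\xi))$ for $j\le k$, then
\begin{equation}\label{eq:tail}
\|w_kR_k\|_{\ell^s(\Net_k)}\le C\sum_{j\le k}8^{-(k-j)/(2s')}\|w_j\mu_j\|_{\ell^s(\Net_j)}.
\end{equation}

(a) Fix $1<s<p$. Balls of one radius may have very different volumes, so we sort them by means of the weights
$$
w_k^l(\xi)=8^{-|l-\log_8v_k(\xi)|/L},\qquad l\in\mathbb Z.
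$$
We have $\sum_lw_k^l\le CL$. By \eqref{eq:vol}, $w_k^l(\xi)\le8^{C(1+k-j)/L}w_j^l(\zeta)$ whenever $j\le k$ and $d(\xi,\zeta)\le2r_j$. Hence \eqref{eq:tail} applies for large $L$, and $w_{k+L}^l\le Cw_k^l(\xi)$ on $\mathcal C_k^L(\xi)$. Put
$$
a_k=\sum_l\|w_k^l\mu_k\|_{\ell^s(\Net_k)}\le CL\|f\|_{L^1}.
$$
The right side of \eqref{eq:step} is at most $CL^{1-s}(R_k+L\delta_k^L+L\eps_k^L)^s$. The sets $\mathcal C_k^L(\xi)$ cover $\Net_{k+L}$, and $\sum_\xi\eps_k^L(\xi)\le Cr_k\|g\|_{L^1}$. Therefore
$$
a_{k+L}\le CL^{-1/s'}\sum_{j\le k}8^{-(k-j)/(2s')}a_j+C_L\Big(\sum_\xi\delta_k^L(\xi)+r_k\|g\|_{L^1}\Big).
$$
Fix $L$ large and sum over $k_0\le k\le k_1$. The terms with $j\ge k_0$ on the right can be absorbed. Those with $j<k_0$, and $a_{k_0},\dots,a_{k_0+L-1}$, contribute at most $C_L\|f\|_{L^1}$. Using \eqref{eq:defect} and letting $k_1\to\infty$, we get
$$
\sum_{k\ge k_0}a_k\le C_L\big(\|f\|_{L^1}+r_{k_0}\|g\|_{L^1}\big).
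$$

Let $\Net_k^l=\{\xi\in\Net_k:8^l\le v_k(\xi)<8^{l+1}\}$. For $\xi$ in this set, $w_k^l(\xi)\ge1/8$ and $\nu(\Omega_k(\xi))^{1/p}\le8^{l+1}[\nu]_p$. Since $s<p$, Chebyshev's inequality gives
\begin{align*}
\|I_k\|_{L^{p,1}(\nu)}&\le C[\nu]_p\sum_l\int_0^\infty\#\{\xi\in\Net_k^l:\mu_k(\xi)>t\}^{1/p}\,dt\\
&\le C[\nu]_p\sum_l\|\mu_k\|_{\ell^s(\Net_k^l)}\le C[\nu]_p\,a_k.
\end{align*}
Summing in $k$ proves (a).

(b) Put
$$
\omega_k(\xi)=V(\xi,r_k)v_k(\xi)^{-p}=\big(r_k^{Q_*}/V(\xi,r_k)\big)^{p-1}.
$$
By \eqref{eq:vol}, $\omega_k\le C$, and $\omega_k(\xi)\le C\omega_j(\zeta)$ whenever $j\le k$ and $d(\xi,\zeta)\le2r_j$. Fix $k_1$ and consider the finite quantities
$$
I=\sum_{k\le k_1}I_k,\qquad S=\sum_{k\le k_1}\sum_{\xi\in\Net_k}\omega_k(\xi)\mu_k(\xi)^p.
$$

We first bound $I$ by $S$. Let $\tilde\delta_k=\sum_{L\ge1}8^{-L}\delta_k^L$, so that $\sum_{k,\xi}\tilde\delta_k(\xi)\le C\|f\|_{L^1}$. By \eqref{eq:sum}, $\int_{\Omega_k(\xi)}I_{k+L}\le Cr_{k+L}(\mu_k+\delta_k^L)(\xi)$. So the mean of $\sum_{j\ge k}I_j$ over $\Omega_k(\xi)$ is at most $C(\mu_k+\tilde\delta_k)(\xi)/v_k(\xi)$. We use the elementary inequality $I^p\le p\sum_{k\le k_1}I_k(\sum_{j\ge k}I_j)^{p-1}$ and apply Jensen's inequality on each cell, as we may since $p\le2$. This gives
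\begin{equation}\label{eq:wolff}
\|I\|_{L^p}^p\le C\sum_{k\le k_1}\sum_\xi\omega_k(\mu_k+\tilde\delta_k)^p\le C\big(S+\|f\|_{L^1}^p\big).
\end{equation}

Next we bound $S$. Let $\sigma=(2Q_*)'<p$, and let $\mathcal M$ be the $1/\sigma$ power of the Hardy--Littlewood maximal function of $F^\sigma$. Then $\|\mathcal M\|_{L^p}\le C\|F\|_{L^p}$. By \eqref{eq:P1}, \eqref{eq:P2} and H\"older's inequality,
$$
\eps_i(x)\le C\sum_{j\le i}\frac{V(x,r_i)}{r_j}\Big(\frac1{V(x,r_j)}\int_{B(x,r_j)}F^\sigma\Big)^{1/\sigma}.
$$
Thus $\eps_k^L(\xi)\le C_Lv_k(\xi)\inf_{\Omega_k(\xi)}\mathcal M$. It follows that, at $\xi$,
$$
\omega_k\mu_k(\eps_k^L)^{p-1}\le C_L\int_{\Omega_k(\xi)}I_k\mathcal M^{p-1},\qquad
\omega_k(\eps_k^L)^{p-1}\le C_L\|\mathcal M\|_{L^p}^{p-1}.
$$
For $s=p$, the right side of \eqref{eq:step} is at most
$$
CL^{1-p}(R_k+L\delta_k^L)^p+C(\mu_k+\delta_k^L)(\eps_k^L)^{p-1}.
$$
Multiply by $\omega_k(\xi)$ and sum over $\xi$ and $k\le k_1$. Use \eqref{eq:defect}, \eqref{eq:tail} with $w_k=\omega_k^{1/p}$, and Young's inequality for sequences. Since the terms of $S$ with $k<L$ total at most $C_L\|f\|_{L^1}^p$, we obtain
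$$
S\le CL^{1-p}S+C_L\|f\|_{L^1}^p+C_L\big(\|I\|_{L^p}+\|f\|_{L^1}\big)\|F\|_{L^p}^{p-1}.
$$
Fix $L$ so large that the first term can be absorbed. Together with \eqref{eq:wolff}, this gives $\|I\|_{L^p}\le C_L(\|f\|_{L^1}+\|F\|_{L^p})$, uniformly in $k_1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $\Gamma_k=\sup\{\re\langle f,\Phi\rangle:\|\Phi\|_k\le1\}$. This sequence is nondecreasing and bounded by $\|f\|_{L^1}$. By the Arzel\`a--Ascoli theorem, the supremum is attained at some $\Phi_k$. We measure the gain available from a local modification of $\Phi_k$ by
$$
\delta_k^L(\xi)=\sup\{\re\langle f,\Psi-\Phi_k\rangle:\|\Psi\|_{k+L+2}\le1,\ \Psi=\Phi_k\text{ off }B(\xi,8r_k)\}\ge0.
$$
Split $\Net_k$ into a bounded number of families, in each of which the balls $B(\xi,8r_k)$ are disjoint. Within one family, competitors $\Psi_\xi$ can be glued into $\Psi=\Phi_k+\sum(\Psi_\xi-\Phi_k)$. Then $|\Psi|\le1$. Any two points lie in at most two of the balls, so the H\"older seminorm of $\Psi$ is at most $5r_{k+L+2}^{-1/2}$. Hence $\|\Psi\|_{k+L+4}\le1$, and
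$$
\sum_\xi\delta_k^L(\xi)\le C(\Gamma_{k+L+4}-\Gamma_k).
$$
Summing in $k$ gives \eqref{eq:defect}.

Fix $\xi\in\Net_k$ and write $\delta=\delta_k^L(\xi)$. Suppose that $0\le\chi\le1$ vanishes off $B(\xi,8r_k)$, that $\psi=0$ wherever $\chi\ne1$, and that $\|\chi\|_{k+L},\|\psi\|_{k+L}\le1$. Then $(1-\chi)\Phi_k+e^{i\theta}\psi$ is a competitor for every real $\theta$. So
\begin{equation}\label{eq:replace}
|\langle f,\psi\rangle|\le|\langle f,\chi\Phi_k\rangle|+\delta.
\end{equation}
Taking $\chi=\chi_{\xi,4r_k}$, we find that
\begin{equation}\label{eq:fine}
|\langle f,\psi\rangle|\le(2\mu_k(\xi)+\delta)\|\psi\|_{k+L}\quad\text{if }\psi=0\text{ off }B(\xi,4r_k).
\end{equation}
For each $\xi'\in\mathcal C_k^L(\xi)$ choose a test function in the definition of $\mu_{k+L}(\xi')$, rotated so that its pairing with $f$ is nonnegative. The sum of these functions vanishes off $B(\xi,3r_k)$, and has $\|\cdot\|_{k+L}$ norm at most $C$ by bounded overlap. So \eqref{eq:fine} gives \eqref{eq:sum}.

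To prove \eqref{eq:max}, let $x\in\mathcal C_k^L(\xi)$. In what follows $i$ runs from $k$ to $k+L-1$. The function $\chi=L^{-1}\sum_i\chi_{x,r_i}$ equals $1$ on $B(x,8r_{k+L})$, so \eqref{eq:replace} gives
$$
\mu_{k+L}(x)\le|\langle f,\chi\Phi_k\rangle|+\delta.
$$
Choose peak functions $H_i$ at $(x,i)$ with $H_i(x)=\Phi_k(x)$ and $|\langle f,H_i\rangle|\le\eps_i(x)$. Put $\psi_i=\chi_{x,r_i}\Phi_k-\chi_{x,r_k}H_i$. Then
$$
L\chi\Phi_k=\sum_i\psi_i+\sum_iH_i-\sum_i(1-\chi_{x,r_k})H_i.
$$
We have $\psi_i(x)=0$, and $\|\psi_i\|_i\le C$ by \eqref{eq:pieces}. Together with \eqref{eq:P2} and \eqref{eq:vol}, this gives
$$
|\psi_i(y)|\le C\min\big\{(d(x,y)/r_i)^{1/2},\ r_i/d(x,y)\big\}.
$$
These bounds are summable in $i$, uniformly in $y$ and $L$. The H\"older seminorms add up to at most $Cr_{k+L}^{-1/2}$. Hence $\|\sum_i\psi_i\|_{k+L}\le C$. By \eqref{eq:fine}, the pairing of the first sum with $f$ is at most $C(\mu_k(\xi)+\delta)$ in modulus. The second sum contributes at most $L\eps_k^L(\xi)$. For the third, write $1-\chi_{x,r_k}=\sum_{j<k}(\chi_{x,r_j}-\chi_{x,r_{j+1}})$. By \eqref{eq:pieces} it contributes at most
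$$
C\sum_i\sum_{j<k}\frac{V(x,r_i)}{V(x,r_j)}\mu_j(\xi_j(\xi))\le CR_k(\xi).
$$
Dividing by $L$ gives \eqref{eq:max}.
\end{proof}

\section{Gagliardo--Nirenberg inequalities for $\dbarb$ in all degrees}

We return to a CR manifold of commutator type $m$. By \cite{NSW}, $V(x,r)$ is comparable to $r^{2n}\sum_{j=2}^m\Lambda_j(x)r^j$, where $\Lambda_j\ge0$ and $\Lambda_2$ is the norm of the Levi form. So we may take $Q_*=Q=2n+m$. We embed the bundles of forms isometrically in a trivial bundle $M\times W$. Locally, $Z_1,\dots,Z_n$ is an orthonormal frame of $(1,0)$ vector fields, and $\ombar^j$ is the coframe dual to the $\Zbar_j$.

Let $G_q$ be the partial inverse of $\dbarb\colon L^2_{0,q}\to L^2_{0,q+1}$. Thus $G_q\dbarb$ is the orthogonal projection onto $(\ker\dbarb)^\perp$, and $G_q^*\dbarb^*$ is the orthogonal projection onto the range of $\dbarb$. We call $G_q$ \emph{regular} if $G_q$ and $G_q^*$ have kernels of order one, preserve $C^\infty$, and map $L^s$ to $NL_1^s$ for all $1<s<\infty$. We use the following known results.

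\begin{prop}\label{prop:known}
Under the hypotheses of Theorem~\ref{thm:B}, $G_q$ is regular for $q_0-1\le q\le n-q_0$. Under condition $Y(q)$, those of $G_{q-1}$ and $G_q$ that are defined are regular, and $\ker\boxb$ in degree $q$ is a finite dimensional space of smooth forms.
\end{prop}

For $n\ge2$, the first statement follows from Koenig's theorem \cite{K} that the relative inverse $K_q$ of $\boxb$ is a nonisotropic smoothing operator of order two for $q_0\le q\le n-q_0$. Indeed $G_q=K_q\dbarb^*$ and $G_{q-1}=\dbarb^*K_q$. For $n=1$ it is due to Christ \cite{C1,C2}; see also \cite{FK}. For the second statement see \cite{RS,BG}.

It remains to produce peak functions.

\begin{lemma}\label{lem:peak}
A smooth $(0,q)$ form $f$ cancels with error zero, with $A$ independent of $f$, in each of the following cases:
\begin{enumerate}[(i)]
\item $q<n$ and $\dbarb f=0$;
\item $q>0$ and $\dbarb^*f=0$;
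\item $q=0$, $f=\dbarb^*u$, $M$ is pseudoconvex, and $G_0$ is regular;
\item $q=n$, $f=\dbarb u$, $M$ is pseudoconvex, and $G_{n-1}$ is regular.
\end{enumerate}
\end{lemma}

We postpone the proof and derive the inequalities.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The Hodge decomposition gives
$$
u=G_q\dbarb u+G_{q-1}^*\dbarb^*u,
$$
where the second term is absent in (b) and the first is absent in (c). The operators that occur are regular by Proposition~\ref{prop:known}. Write either term as $Gf$, with $f=\dbarb u$ or $\dbarb^*u$. By Lemma~\ref{lem:peak}, $f$ cancels with error zero. Now \eqref{eq:pointwise} and Proposition~\ref{prop:main}(a), with $g=0$ and $k_0=0$, prove \eqref{eq:trace}. Since $V(x,r)\ge cr^Q$, the volume measure has $[\nu]_p<\infty$ for $p=Q/(Q-1)$. This gives \eqref{eq:lorentz}.

For \eqref{eq:strong}, let $f=f_0+f_1$ with $f_0\in L^1$ and $f_1\in(NL_1^Q)^*$. By the Hahn--Banach theorem there is $F\ge0$ such that $\|F\|_{L^p}\le C\|f_1\|_{(NL_1^Q)^*}$ and $|\langle f_1,H\rangle|\le\int F(|H|+|\nabla_bH|)$ for all smooth $H$. If $\langle f,H\rangle=0$, then $\langle f_0,H\rangle=-\langle f_1,H\rangle$. So $f_0$ satisfies the hypothesis of Proposition~\ref{prop:main}(b), and \eqref{eq:pointwise} gives
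$$
\|Gf_0\|_{L^p}\le C\big(\|f_0\|_{L^1}+\|f_1\|_{(NL_1^Q)^*}\big).
$$
For smooth $\phi$ we have $\langle Gf,\phi\rangle=\langle Gf_0,\phi\rangle+\langle f_1,G^*\phi\rangle$, and $\|G^*\phi\|_{NL_1^Q}\le C\|\phi\|_{L^Q}$. Hence $Gf$ obeys the same bound as $Gf_0$. Take the infimum over all decompositions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Condition $Y(q)$ forces $n\ge2$ and $m=2$. Except for $(0,q)$ forms with $q=1$ or $n-1$, the preceding proof applies and uses only cases (i) and (ii) of Lemma~\ref{lem:peak}.

Let $q=1$ or $n-1$. At each point the Levi form is either definite or has eigenvalues of both signs. Both conditions are open, so one of them holds on all of $M$. In the first case $Y(j)$ holds for $0<j<n$. Then $\dbarb$ has closed range and Theorem~\ref{thm:B} applies.

In the second case $Y(0)$ and $Y(n)$ hold. Suppose that \eqref{eq:yung} is true for $q=1$. Let $\Pi$ be the projection onto the CR functions, which now form a finite dimensional space of smooth functions. For a smooth function $f$, the form $u=G_0^*f$ is exact and $\dbarb^*u=f-\Pi f$. So $\|G_0^*f\|_{L^{Q/(Q-1)}}\le C\|f\|_{L^1}$, and by duality $G_0$ maps $L^Q$ to $L^\infty$. Applying $G_0$ to $\dbarb\psi$ gives
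$$
\|\psi\|_{L^\infty}\le C\|\psi\|_{NL_1^Q}
$$
for smooth $\psi$. Let $\psi$ be the sum of bump functions of $B(x,r_k)$, $1\le k\le J$. The left side is $J$ and the right side is $O(J^{1/Q})$, a contradiction. For $q=n-1$, argue in the same way with $u=G_{n-1}f$ and $f$ of top degree.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounded}]
For a smooth $(0,q)$ form $\psi$, let $u=G_{q-1}^*\dbarb^*\psi$ be its projection onto the range of $\dbarb$. This is a smooth form in class (a) or (c). It satisfies $\dbarb u=0$, $\dbarb^*u=\dbarb^*\psi$ and $\langle\psi,\phi\rangle=\langle u,\phi\rangle$. By \eqref{eq:lorentz}, the functional $\dbarb^*\psi\mapsto\langle\psi,\phi\rangle$ has norm at most $C\|\phi\|_{L^{Q,\infty}}$ with respect to $L^1$. By \eqref{eq:strong}, it has norm at most $C\|\phi\|_{L^Q}$ with respect to $L^1+(NL_1^Q)^*$. A Hahn--Banach extension is represented by a form $Y$ in $L^\infty$, respectively in $L^\infty\cap NL_1^Q$. Then $\dbarb Y=\phi$ in the sense of distributions.
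\end{proof}

For cases (iii) and (iv) of Lemma~\ref{lem:peak} we need the limits of $M$ under the scaling of \cite{NSW}. Suppose that $M$ is pseudoconvex. Fix a transversal real vector field $T$, with its sign chosen so that the Levi matrix $(c_{jk})$ is nonnegative. Here $[Z_j,\Zbar_k]=-2ic_{jk}T$ modulo the complex tangent bundle.

\begin{lemma}\label{lem:scale}
Let $x_\iota\in M$ and $\rho_\iota\to0$. Along a subsequence there are coordinates $\zeta=(z,t)\in\C^n\times\R$ centered at $x_\iota$, and a polynomial $\Theta(z,\bar z)$ with $\Theta(0)=0$ and $\operatorname{Im}\Theta$ plurisubharmonic, such that on every compact set of $\C^n\times\R$:
\begin{enumerate}[(i)]
\item $\rho_\iota\Zbar_j\to\Lbar_j=\partial_{\bar z_j}-\Theta_{\bar z_j}\partial_t$ with all derivatives;
\item $c|\zeta-\zeta'|\le d(\zeta,\zeta')/\rho_\iota\le C|\zeta-\zeta'|^{1/m}$;
\item the volume density, divided by a constant comparable to $V(x_\iota,\rho_\iota)$, tends to $1$ with all derivatives.
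\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $x_\iota$ converges, and we drop the index $\iota$. Write $\Zbar_j=\frac12(X_j+iX_{n+j})$, and use the coordinates $(y,t)\mapsto\exp(\sum y_jX_j+tT)x$. With bounds uniform in $x$,
$$
X_j=\partial_{y_j}+O(|y|+|t|)\partial_y+a_j(y,t)\partial_t,\qquad a_j(0)=0,\qquad\sum_jy_ja_j(y,0)=0.
$$
Let $a^*(y)$ be the Taylor polynomial of degree $m-1$ of $a(y,0)$. If $a^*$ vanished for some $x$, no bracket of length at most $m$ would have a $\partial_t$ component at $x$. So by compactness the number $\Lambda=\rho\max_{|y|\le\rho}|a^*(y)|$ satisfies $c\rho^m\le\Lambda\le C\rho^2$. Replace $(y,t)$ by $(\rho y,\Lambda t)$. On compact sets, with all derivatives,
$$
\rho X_j=\partial_{y_j}+\rho\Lambda^{-1}a_j^*(\rho y)\partial_t+O(\rho),\qquad\Lambda T=\partial_t+O(\rho).
$$
The polynomial map $\rho\Lambda^{-1}a^*(\rho y)$ has maximum modulus $1$ on the unit ball. Along a subsequence it converges to some $\hat a\ne0$ with $\sum y_j\hat a_j=0$. The form $\sum\hat a_jdy_j$ is not closed, since a primitive would be constant on rays. Its differential is therefore a nonzero polynomial form of degree at most $m-2$. So the limiting vector fields satisfy H\"ormander's condition of step $m$ everywhere, and the rescaled ones do so uniformly on compact sets. This gives (ii) by \cite{NSW}. Then (iii) follows from (ii) and \eqref{eq:vol}.

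Put $z_j=y_j+iy_{n+j}$, so that $\rho\Zbar_j\to\Lbar_j=\partial_{\bar z_j}+\alpha_j(z,\bar z)\partial_t$ with polynomial $\alpha_j$. By integrability, $[\rho\Zbar_j,\rho\Zbar_k]$ is a combination of the $\rho\Zbar_l$ with coefficients $O(\rho)$. Hence the $\Lbar_j$ commute, and $\sum\alpha_jd\bar z_j=-\bar\partial\Theta$ for a polynomial $\Theta$ with $\Theta(0)=0$. Finally $[L_j,\Lbar_k]=-2i(\operatorname{Im}\Theta)_{z_j\bar z_k}\partial_t$. So the complex Hessian of $\operatorname{Im}\Theta$ is the limit of the nonnegative matrices $\rho^2\Lambda^{-1}(c_{jk})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:peak}]
A peak function at $(x,k)$ is also one at $(x,k')$ for $k'<k$, with a constant depending on $k-k'$. So it suffices to treat large $k$. Let $\eta$ be a bump function of $B(x,r_k)$, and let $\pi(y)$ be the projection of $W$ onto the fibre of $(0,q)$ forms at $y$. If $\pi(x)e=0$, take $H=\eta(1-\pi)e$. By linearity we are left with $e=\ombar^I(x)$.

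In case (i), pick $j\notin I$ and a function $\ell$, affine in a fixed chart and with bounded gradient, such that $\ell(x)=0$ and $Z_l\ell(x)=\delta_{jl}$. Put
$$
H=-\dbarb^*(\eta\ell\,\ombar^j\wedge\ombar^I).
$$
Then $H(x)=e$ and $\langle f,H\rangle=0$. Since $|\ell|\le Cr_k$ on $B(x,r_k)$, we have $|H|+r_k|\nabla_bH|\le C$. In case (ii), pick $j\in I$, require $\Zbar_l\ell(x)=\delta_{jl}$ instead, and take $H=\pm\dbarb(\eta\ell\,\ombar^{I\setminus\{j\}})$.

In case (iii) we claim that there is $A_0$ with the following property. For all $k\ge A_0$ and all $x$, there is $h\in C_c^\infty(B(x,r_k/2))$ such that
\begin{equation}\label{eq:claim}
h(x)=1,\qquad|h|+r_k|\nabla_bh|\le A_0,\qquad|G_0\dbarb h(x)|\le1/2.
\end{equation}
Granting this, put
$$
H=\frac{h-G_0\dbarb h}{1-G_0\dbarb h(x)}.
$$
This is a smooth CR function, so $\langle\dbarb^*u,H\rangle=0$, and $H(x)=1$. It is bounded, because \eqref{eq:kernel} and \eqref{eq:vol} give $\int_{B(x,r_k)}|G_0(y,y')|\,dy'\le Cr_k$ for all $y$. The gradient bound in \eqref{eq:P1} holds since $G_0$ maps $L^{2Q}$ to $NL_1^{2Q}$. For $d(x,y)\ge r_k$ we move $\dbarb$ from $h$ to the kernel, and then \eqref{eq:kernel} gives \eqref{eq:P2}. So $H$ is the required peak function.

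Suppose that the claim is false. Then for each integer $\iota$ there are $x_\iota$ and $k_\iota\ge\iota$ for which no $h$ satisfies \eqref{eq:claim} with $A_0=\iota$. Apply Lemma~\ref{lem:scale} with $\rho_\iota=r_{k_\iota}$. Fix a smooth cutoff $\chi$, equal to $1$ near $0$, whose support lies in $\{|z|<1,|t|<1\}$ and in all the balls $B(x_\iota,\rho_\iota/2)$. For smooth $h$ supported in $\operatorname{supp}\chi$ we can write
$$
G_0\dbarb h(x_\iota)=\sum_j\int g_{\iota j}(\zeta)\,(\rho_\iota\Zbar_jh)(\zeta)\,d\zeta,
$$
where $g_{\iota j}$ is $\rho_\iota^{-1}$ times the volume density times a component of $G_0(x_\iota,\cdot)$. By \eqref{eq:kernel} and Lemma~\ref{lem:scale}, the $g_{\iota j}$ are bounded in $L^1(\operatorname{supp}\chi)$. They are also uniformly bounded and equicontinuous on $\operatorname{supp}\nabla\chi$. Passing to a subsequence, we may assume that they converge uniformly on the latter set, to functions $g_j$.

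Let $P=\operatorname{Im}\Theta$, so that $P(0)=0$. For $\tau>0$, the Ohsawa--Takegoshi theorem \cite{OT} provides a holomorphic function $F_\tau$ on the unit ball of $\C^n$ with
$$
F_\tau(0)=1,\qquad\int_{|z|<1}|F_\tau|^2e^{-2\tau P}\le C_n.
$$
The function $h_\tau=F_\tau(z)e^{i\tau(t+\Theta(z,\bar z))}$ satisfies $h_\tau(0)=1$ and $\Lbar_jh_\tau=0$. Take $h=\chi h_\tau$. Then $\rho_\iota\Zbar_jh\to h_\tau\Lbar_j\chi$ uniformly, and so
$$
\lim_{\iota\to\infty}G_0\dbarb h(x_\iota)=\int_{|z|<1}F_\tau e^{i\tau\Theta}\Big(\int e^{i\tau t}\sum_jg_j\Lbar_j\chi\,dt\Big)dz.
$$
The factor $F_\tau e^{i\tau\Theta}$ is bounded in $L^2(dz)$. By the Riemann--Lebesgue lemma and dominated convergence, the inner integral tends to zero in $L^2(dz)$ as $\tau\to\infty$. Fix $\tau$ so that the limit has modulus less than $1/2$. For this fixed $h$, the quantity $|h|+\rho_\iota|\nabla_bh|$ is bounded independently of $\iota$. So $h$ satisfies \eqref{eq:claim} with $A_0=\iota$ for large $\iota$. This contradiction proves the claim.

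In case (iv), replace $h$ by $\overline h\,\ombar^1\wedge\dots\wedge\ombar^n$, and replace $G_0\dbarb$ by $G_{n-1}^*\dbarb^*$. The components of $\rho_\iota\dbarb^*$ applied to this form are $\pm\overline{\rho_\iota\Zbar_jh}+O(\rho_\iota|h|)$. So the same argument produces a peak function in $\ker\dbarb^*$, and this is orthogonal to $\dbarb u$.
\end{proof}

\section{Necessity of the hypotheses}\label{sect:sharp}

We first justify the remarks on $\nu$ and on the target space. Let $u$ be the form $H$ constructed in case (i) of Lemma~\ref{lem:peak}, or in case (ii) if we are in class (c). It is coexact, respectively exact, so it belongs to the class in question. With $r=r_k$, it satisfies
$$
|u|\ge1/2\ \text{ on }B(x,cr),\qquad\|\dbarb u\|_{L^1}+\|\dbarb^*u\|_{L^1}\le CV(x,r)/r.
$$
Thus any bound for $\|u\|_{L^p(\nu)}$ by these $L^1$ norms forces $[\nu]_p<\infty$. If the type at $x$ is exactly $m$, then $V(x,r)$ is comparable to $r^Q$. Any rearrangement invariant Banach function space that can serve as a target then has fundamental function $O(t^{1-1/Q})$, and so it contains $L^{Q/(Q-1),1}$.

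\begin{proof}[Proof of Theorem~\ref{thm:D}]
On $B(x,r)$ we have $\lambda\le CV(x,r)/r^{2n+2}$. So the measure $\nu=\lambda^{p_0-1}dx$ satisfies $\nu(B(x,r))\le C(V(x,r)/r)^{p_0}$. If $D(q_0)$ holds, \eqref{eq:weighted} therefore follows from \eqref{eq:trace}.

Conversely, assume \eqref{eq:weighted}. It applies to $u=\boxb\psi$ in class (a), to $u=\dbarb^*\psi$ in class (b), and to $u=\dbarb\psi$ in class (c), for any smooth $\psi$ of the appropriate degree. Fix $x$ with $\lambda(x)>0$, and a frame that diagonalizes the Levi form at $x$. Rescale as in the proof of Lemma~\ref{lem:scale}, but with $\Lambda=\lambda(x)\rho^2$. Only the linear part of $a$ survives as $\rho\to0$, and the limit is
$$
\Lbar_j=\partial_{\bar z_j}-i\kappa_jz_j\partial_t,
$$
where $\kappa_1\le\dots\le\kappa_n$ are the Levi eigenvalues at $x$ divided by $\lambda(x)$. Both sides of \eqref{eq:weighted} scale by a factor comparable to $\lambda(x)\rho^{2n+1}$. Hence the operators built from the $\Lbar_j$ on $\C^n\times\R$ satisfy
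\begin{equation}\label{eq:model}
\|u\|_{L^{p_0}}\le C\big(\|\dbarb u\|_{L^1}+\|\dbarb^*u\|_{L^1}\big)
\end{equation}
for $u$ as above with $\psi\in C_c^\infty$, and $C$ does not depend on $x$. By continuity, \eqref{eq:model} also holds for every limit of such vectors $\kappa$.

If $D(q_0)$ fails, some limit has $\kappa_j=0$ exactly for $j\le n'$, where $q_0\le n'<n$. For $\epsilon>0$ and a large fixed $N$, put
$$
b_\epsilon=\Big(\epsilon+\sum_{j>n'}\kappa_j|z_j|^2-it\Big)^{-N},
$$
so that $\Lbar_jb_\epsilon=0$ for all $j$. Let $\alpha$ be a smooth compactly supported $(0,*)$ form on $\C^{n'}$. On forms
$$
\psi=b_\epsilon\,\alpha\qquad\text{or}\qquad\psi=\overline{b_\epsilon}\,\alpha\wedge d\bar z_{n'+1}\wedge\dots\wedge d\bar z_n,
$$
the operators $\dbarb$ and $\dbarb^*$ act through $\alpha$ alone, as the Euclidean $\bar\partial$ and $\bar\partial^*$. Use the first form, with $\alpha$ of degree $q_0$, for the degrees $q_0$ and $q_0-1$. Use the second, with $\alpha$ of degree $n'-q_0$, for the degrees $n-q_0$ and $n-q_0+1$. In each case we can fix $\alpha$ so that $u\ne0$. For large $N$, a cutoff argument extends \eqref{eq:model} to these $\psi$. We obtain
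$$
\|b_\epsilon\|_{L^{p_0}(\C^{n-n'}\times\R)}\le C\|b_\epsilon\|_{L^1(\C^{n-n'}\times\R)},
$$
with $C$ independent of $\epsilon$. By homogeneity, the ratio of these two norms is a positive multiple of $\epsilon^{-(n-n'+1)/(2n+2)}$. Letting $\epsilon\to0$ gives a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} D. Ars\'enio, \emph{Bourgain--Brezis selection maps for Hodge systems in Besov and Triebel--Lizorkin spaces}, arXiv:2609.33876.

\bibitem{ASW} R. Ayoush, D. Stolyarov and M. Wojciechowski, \emph{Sobolev martingales}, Rev. Mat. Iberoam. \textbf{37} (2021).

\bibitem{BG} R. Beals and P. Greiner, \emph{Calculus on Heisenberg manifolds}, Ann. of Math. Stud. 119, Princeton Univ. Press, 1988.

\bibitem{BB} J. Bourgain and H. Brezis, \emph{New estimates for elliptic equations and Hodge type systems}, J. Eur. Math. Soc. \textbf{9} (2007), 277--315.

\bibitem{CvS} S. Chanillo and J. Van Schaftingen, \emph{Subelliptic Bourgain--Brezis estimates on groups}, Math. Res. Lett. \textbf{16} (2009).

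\bibitem{C1} M. Christ, \emph{Regularity properties of the $\dbarb$ equation on weakly pseudoconvex CR manifolds of dimension $3$}, J. Amer. Math. Soc. \textbf{1} (1988), 587--646.

\bibitem{C2} M. Christ, \emph{Pointwise estimates for the relative fundamental solution of $\dbarb$}, Proc. Amer. Math. Soc. \textbf{104} (1988), 787--792.

\bibitem{Dai} X. Dai, W. Deng, Y. Shi, T. Wu and Y. Yang, \emph{Bounded representatives in critical Sobolev--Hodge spaces}, arXiv:2608.07845.

\bibitem{D} M. Derridj, \emph{R\'egularit\'e pour $\bar\partial$ dans quelques domaines faiblement pseudo-convexes}, J. Differential Geom. \textbf{13} (1978).

\bibitem{FK} C. Fefferman and J. J. Kohn, \emph{Estimates of kernels on three-dimensional CR manifolds}, Rev. Mat. Iberoam. \textbf{4} (1988), 355--405.

\bibitem{GRV} F. Gmeineder, B. Rai\c{t}\u{a} and J. Van Schaftingen, \emph{On limiting trace inequalities for vectorial differential operators}, Indiana Univ. Math. J. \textbf{70} (2021).

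\bibitem{GHS} J. Goodman, F. Hern\'andez and D. Spector, \emph{Potential estimates and Hodge systems with $L^1$ data on compact manifolds}, arXiv:2606.12891.

\bibitem{HW} L. I. Hedberg and T. H. Wolff, \emph{Thin sets in nonlinear potential theory}, Ann. Inst. Fourier \textbf{33} (1983).

\bibitem{HS} F. Hernandez and D. Spector, \emph{Fractional integration and optimal estimates for elliptic systems}, Calc. Var. Partial Differential Equations \textbf{63} (2024).

\bibitem{J} D. Jerison, \emph{The Poincar\'e inequality for vector fields satisfying H\"ormander's condition}, Duke Math. J. \textbf{53} (1986), 503--523.

\bibitem{K} K. D. Koenig, \emph{On maximal Sobolev and H\"older estimates for the tangential Cauchy--Riemann operator and boundary Laplacian}, Amer. J. Math. \textbf{124} (2002), 129--197.

\bibitem{LS} L. Lanzani and E. M. Stein, \emph{A note on div curl inequalities}, Math. Res. Lett. \textbf{12} (2005), 57--61.

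\bibitem{L} H. Lewy, \emph{An example of a smooth linear partial differential equation without solution}, Ann. of Math. \textbf{66} (1957), 155--158.

\bibitem{NS} A. Nagel and E. M. Stein, \emph{Differentiable control metrics and scaled bump functions}, J. Differential Geom. \textbf{57} (2001), 465--492.

\bibitem{NSW} A. Nagel, E. M. Stein and S. Wainger, \emph{Balls and metrics defined by vector fields I}, Acta Math. \textbf{155} (1985), 103--147.

\bibitem{OT} T. Ohsawa and K. Takegoshi, \emph{On the extension of $L^2$ holomorphic functions}, Math. Z. \textbf{195} (1987), 197--204.

\bibitem{RS} L. P. Rothschild and E. M. Stein, \emph{Hypoelliptic differential operators and nilpotent groups}, Acta Math. \textbf{137} (1976), 247--320.

\bibitem{SC} A. S\'anchez-Calle, \emph{Fundamental solutions and geometry of the sum of squares of vector fields}, Invent. Math. \textbf{78} (1984), 143--160.

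\bibitem{St1} D. Stolyarov, \emph{Hardy--Littlewood--Sobolev inequality for $p=1$}, Sb. Math. \textbf{213} (2022).

\bibitem{St2} D. Stolyarov, \emph{Anisotropic Bourgain--Brezis inequalities}, arXiv:2608.21135.

\bibitem{VS} J. Van Schaftingen, \emph{Estimates for $L^1$-vector fields}, C. R. Math. Acad. Sci. Paris \textbf{339} (2004), 181--186.

\bibitem{VSY} J. Van Schaftingen and P.-L. Yung, \emph{Limiting Sobolev and Hardy inequalities on stratified homogeneous groups}, Ann. Fenn. Math. \textbf{47} (2022); arXiv:2007.14532.

\bibitem{WY} Y. Wang and P.-L. Yung, \emph{A subelliptic Bourgain--Brezis inequality}, J. Eur. Math. Soc. \textbf{16} (2014); arXiv:1210.1973.

\bibitem{Y} P.-L. Yung, \emph{Sobolev inequalities for $(0,q)$ forms on CR manifolds of finite type}, Math. Res. Lett. \textbf{17} (2010); arXiv:0909.3598.

\end{thebibliography}

\end{document}
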